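# Limiting velocity and inertia of a spin-polarized droplet in a weakly coupled Fermi superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the critical velocity of a spin-polarized droplet (ferron) saturates with its size. In the weak-coupling limit of Bogoliubov–de Gennes theory, no circular or spherical ferron is bound above $(1-2/\pi)\Delta_0/k_F\approx0.363\,\Delta_0/k_F$, whatever its spin imbalance and radial profile. Large ferrons remain bound up to at least $0.34\,\Delta_0/k_F$. The upper bound also covers a class of deformed ferrons and flat walls parallel to the flow. We further show that the effective mass of a large ferron exceeds its spin imbalance by a factor of order $\varepsilon_F/\Delta_0$.

## I. Introduction

A Fermi superfluid can store a small spin imbalance $\delta N=N_\uparrow-N_\downarrow$ in Andreev states on a surface where the pairing field changes sign. Flat surfaces of this kind form the dilute Larkin–Ovchinnikov phase [1–4]. Closed ones are called ferrons [5] or ring solitons [6]. Unconstrained two-dimensional calculations find large ferrons to be the lowest configurations at small polarization [7].

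The motion of ferrons was studied by Magierski, Tüzemen and Wlazłowski [8]. From simulations at $\Delta_0/\varepsilon_F=0.36$–$0.55$ and estimates in schematic models, they drew two conclusions. First, the effective mass of a large ferron approaches $\delta N$. Second, the critical velocity is reached when the band of Andreev zero modes is shifted to the Fermi level. This velocity is proportional to $\delta\mu=\mu_\uparrow-\mu_\downarrow$, and was expected to grow as $\delta N$ in two dimensions (2D) and as $\sqrt{\delta N}$ in three (3D). The later work known to us [7] does not determine either quantity for large ferrons.

More is known about walls at rest. In one dimension the energy can be expressed through scattering data [9,10], and a polarized kink costs $2\Delta_0/\pi$ [1]. In 3D the tension of a flat wall vanishes at the numerically determined field $\delta\mu/2\approx0.665\Delta_0$ [3,4]. Moving one-dimensional solitons were solved in Ref. [11].

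In this paper we determine the critical velocity of large ferrons in 2D and 3D to within 7%, in the limit $\Delta_0/\varepsilon_F\to0$. The new step is an inequality between the energy cost of an Andreev level and the energy gained by filling it in a flow. It holds level by level, so the self-consistent profile need not be known. We also obtain the leading term of the effective mass in this limit.

## II. Effective mass

We work at zero temperature in dimension $d=2$ or $3$, with $\hbar=m=1$. Energies are measured in units of the bulk gap $\Delta_0$ and lengths in units of $\xi_0=v_F/\Delta_0$. For a ferron moving at speed $q$ we define
$$h=\frac{\delta\mu}{2\Delta_0},\qquad u=\frac{k_Fq}{\Delta_0}.$$
The surrounding superfluid is free of quasiparticles only if $|h|+u\le1$, which we always require.

In the rest frame of the ferron the pairing field is $\Delta_0f(\mathbf r)e^{2i\mathbf q\cdot\mathbf r}$. The function $f$ is smooth and tends rapidly to 1 at infinity. At weak coupling the Bogoliubov–de Gennes problem separates into directed straight trajectories $\mathbf r=\mathbf b+s\hat{\mathbf k}$ [12,13]. On each trajectory the quasiparticle energies are those of $H-\mu$, where
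$$H=\begin{pmatrix}-i\partial_s&f\\ f^*&i\partial_s\end{pmatrix},\qquad \mu=h-u\,\hat{\mathbf k}\cdot\hat{\mathbf q}.\tag{1}$$
The eigenvalues $E_n\in(-1,1)$ of $H$ are the Andreev levels. All results below refer to this limit.

We call $f$ *symmetric* if it is invariant under rotations about an axis perpendicular to $\mathbf q$. In 2D this means circular. In 3D it includes spheres, concentric shells, spheroids flattened parallel to the flow and, per unit area, flat walls parallel to the flow. The analytic argument of Ref. [8] uses a single frozen circular or spherical profile. Here $f$ may be complex and may relax with $q$.

For symmetric $f$, the grand potential relative to the uniform superflow is (Appendix A)
$$\Omega(h,u)=\int d\Gamma\Big[e-\sum_n\Psi(|E_n|)\Big],\tag{2}$$
$$\Psi(E)=\big\langle(|h+u\sin\vartheta\cos\alpha|-E)_+\big\rangle_\alpha .\tag{3}$$
Here $x_+=\max(x,0)$, and $e$ is the energy of a trajectory and its reverse at $\mu=0$. The measure on directed trajectories is
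$$d\Gamma=\tfrac12(k_F\xi_0/2\pi)^{d-1}d\hat{\mathbf k}\,d^{d-1}b.$$
The angle between the trajectory and the axis is $\vartheta$ (equal to $\pi/2$ in 2D), and the azimuth $\alpha$ is averaged uniformly. For spherical $f$ one may average $\Psi$ over $\vartheta$ as well. At $u=0$, Eq. (2) needs no symmetry.

The rest-frame energy at fixed imbalance is
$$\mathcal E=\max_{|h|\le1-u}\big[\Omega(h,u)+h\,\delta N\big].\tag{4}$$
The momentum is $-d\mathcal E/dq$. The static mass of Ref. [8] is therefore the coefficient in $\mathcal E(q)=\mathcal E(0)-\frac12M_{\rm eff}q^2+\dots$

Consider a circular or spherical ferron, and let $\mathcal N(E)=\int d\Gamma\sum_n\theta(E-|E_n|)$, so that $\delta N=\mathcal N(h)$. Keep $f$ frozen and expand Eq. (2) in $u$. Since $\langle(\hat{\mathbf k}\cdot\hat{\mathbf q})^2\rangle=1/d$, the energy falls by $\mathcal N'(h)u^2/2d$. The accompanying shift of $h$ matters only at higher order. If the ferron is a local energy minimum, backflow and deformation can only lower the energy further. Hence
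$$M_{\rm eff}\ge M_0=\frac2d\,\frac{\varepsilon_F}{\Delta_0}\,\mathcal N'(h).\tag{5}$$
This term resembles the Kopnin mass of a vortex [14]. The zero modes, which hold most of the spin, do not contribute to it.

For a large ferron write $f=F(r-R)$, where $F$ is real and tends exponentially to $\pm1$ on the two sides. We take $R\to\infty$ before $q\to0$. A trajectory meeting the wall with direction cosine $c$ to the normal sees the kink $F(cs)$. This kink has one zero mode and pairs of levels $\pm E_j(c)$. With $S$ the area of the wall, Appendix B gives $\mathcal N(E)\simeq n_0S\,\nu(E)$, where
$$\nu(E)=1+2\sum_{j\ge1}\int_0^1dc\,p(c)\,\theta\big(E-E_j(c)\big).\tag{6}$$
In 2D, $n_0=k_F/\pi$ and $p=c/\sqrt{1-c^2}$. In 3D, $n_0=k_F^2/4\pi$ and $p=2c$.

Grazing trajectories see a very wide kink, so some of their levels always cross $h$. Appendix C turns this into a bound for every wall. Let $|F|\le h/2$ on an interval of length $L$, and let $j$ be the first index with $E_j(1)>h$. Then
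$$\frac{M_{\rm eff}}{\delta N}\ge\frac{d-1}{4\pi^2d}\,\frac{(Lh/j)^2}{(1+\max|F|)\,\nu(h)}\;\frac{\varepsilon_F}{\Delta_0}.\tag{7}$$
The coefficient is positive. It does not depend on $\Delta_0/\varepsilon_F$, because the wall profile in units of $\xi_0$ does not. The ratio $M_{\rm eff}/\delta N$ therefore diverges at weak coupling.

For $F=\tanh(x/\ell)$ with $\ell\le1$, the levels listed in Appendix E give in 3D
$$\frac{M_0}{\delta N}=\frac{4\pi^2}{9}\,\frac{\ell^2h(1-\kappa)}{\kappa\,[1+\frac{\pi^2}{3}\ell^2(1-\kappa)^2]}\,\frac{\varepsilon_F}{\Delta_0},\qquad\kappa=\sqrt{1-h^2}.\tag{8}$$
The values $\ell=3/5$ and $h=0.67$ used below give the variational estimate $0.34\,\varepsilon_F/\Delta_0$. The corresponding 2D value is $0.27\,\varepsilon_F/\Delta_0$. At the couplings of Ref. [8] this is below unity, so it does not conflict with the data reported there.

## III. Critical velocity

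In the rest frame of the ferron, the cheapest free quasiparticle has energy $1-u$. We call a ferron *bound* if $\mathcal E<(1-u)\,\delta N$, that is, if it lies below the state in which all its spin has evaporated. Let $v_{\rm crit}(\delta N)$ be the supremum of the speeds at which a bound symmetric ferron exists. Our main result, in both 2D and 3D, is
$$\boxed{\;0.34\le\frac{k_Fv_{\rm crit}}{\Delta_0}\le1-\frac2\pi=0.3633\ldots\;}\tag{9}$$
The upper bound holds for every $\delta N$, and the lower bound for all sufficiently large $\delta N$.

We begin with the cost of a level. The scattering representation in Appendix A gives, for any $f$,
$$e\ge\sum_ng(|E_n|),\qquad g(E)=\frac2\pi\Big(\sqrt{1-E^2}-E\arccos E\Big).\tag{10}$$
This function is itself an average of the form (3):
$$g(E)=\big\langle(|\cos\alpha|-E)_+\big\rangle_\alpha.$$
Cost and gain can thus be compared as two probability distributions. Appendix D proves that
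$$\Psi(E)\le g(E)\ \text{ for all }E\in[0,1]\quad\text{if}\quad|h|\le\frac2\pi,\ \ |h|+u\le1.\tag{11}$$
By Eqs. (2) and (10), $\Omega\ge0$ throughout this region, for every symmetric $f$. Choosing $h=\min(2/\pi,1-u)$ in Eq. (4) gives
$$\mathcal E\ge\min\Big(\frac2\pi,\,1-u\Big)\,\delta N.\tag{12}$$
For $u\ge1-2/\pi$ no symmetric ferron is bound. This proves the upper bound in Eq. (9).

For the lower bound take $f=\tanh[(r-R)/\ell]$. Appendix E shows that the tension $\sigma=\lim_{R\to\infty}\Omega/S$ satisfies
$$\sigma<0\quad\text{at}\quad(h,u,\ell)=(0.66,\,0.34,\,\tfrac23)\ \text{ and }\ (0.67,\,0,\,\tfrac35).\tag{13}$$
Along the line $h=1-u$, lowering $u$ raises every $\mu$ and hence lowers $\sigma$. For each $0<u\le0.34$ we can therefore choose $h$ slightly below $1-u$ with $\sigma<0$. Then $\Omega(h,u)\le-{\rm const}\times S$ at large $R$.

The potential $\Omega$ is concave in $h$, and $\Omega(0,u)\ge0$ by Eq. (11). It follows that $\delta N=-\partial_h\Omega\ge-\Omega(h,u)/h$. Thus $\delta N$, which is continuous in $R$, takes all sufficiently large values. Each of these ferrons has
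$$\mathcal E=\Omega+h\,\delta N<h\,\delta N<(1-u)\,\delta N,$$
so it is bound. This completes the proof of Eq. (9).

The second point in Eq. (13), combined with Eq. (12), shows that the lowest energy at rest obeys
$$\frac2\pi\le\frac{\mathcal E}{\delta N}\le0.67\tag{14}$$
at large $\delta N$, with no restriction on shape. The numerical wall value 0.665 [3] lies in this interval. Since $h=d\mathcal E/d\,\delta N$, the chemical potential difference cannot keep growing with size.

Equations (12) and (14) also limit the inertia from above. At $u=1/3$, the mean mass $2[\mathcal E(0)-\mathcal E(q)]/q^2$ of the lowest large symmetric ferron is at most $1.21\,(\varepsilon_F/\Delta_0)\,\delta N$.

## IV. Large ferrons in a flow and near a vortex

For large ferrons, Eq. (11) excludes metastable equilibrium as well as binding. The same phase lies on both sides of the wall, so no pressure difference can balance a tension. A thin wall that is stationary in $R$ must have $\sigma=0$.

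Every crossing of a real wall carries a zero mode. Keeping only its contribution gives
$$\sigma\ge n_0\Big[\frac2\pi-\langle|h+u\cos\alpha|\rangle_\alpha\Big]>0\qquad\text{for }|h|<\frac2\pi,\ u<1.\tag{15}$$
The strict inequality is shown in Appendix D. A tensionless wall therefore needs $h\ge2/\pi$, and hence $u\le1-2/\pi$. At higher speed, every such wall has positive tension at every admissible $h$.

This also identifies the limiting mechanism. The zero modes reach the Fermi level at $u=h$, the criterion of Ref. [8]. A tensionless wall has $u<0.364$ and $h>0.636$, so it never gets there. The evaporation threshold $u=1-h$ comes first, and it decreases with $\delta\mu$.

For a flat wall parallel to the flow in 3D, the form $f(x)e^{2i\mathbf q\cdot\mathbf r}$ is preserved by the gap equation, so no backflow is neglected. No planar profile, real or complex, has negative tension for $u\ge1-2/\pi$. Conversely, Jensen's inequality gives $\Psi(E)\ge(h-E)_+$, so the second point in Eq. (13) yields negative tension for all $u\le0.33$. The limiting speed of this fully self-consistent problem thus lies between $0.33$ and $0.364$ in units of $\Delta_0/k_F$.

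In the units of Ref. [8], Eq. (9) reads $v_{\rm crit}/v_F=(0.170\text{–}0.182)\,\Delta_0/\varepsilon_F$. A vortex produces the speed $1/2r$, which exceeds the upper bound for $r\lesssim1.4\,\xi_0$. This suggests that enlarging a ferron does not let it approach the core indefinitely. The estimate is only qualitative, since that flow is not uniform.

The upper bound has limits. For closed ferrons it omits dipolar backflow and nonsymmetric deformations. Some restriction is necessary, because a large vortex ring has negative rest-frame energy at any $q>0$. The bound also leaves open whether small ferrons can survive metastably at higher speed. The lower bound comes from explicit states, whose energy further relaxation can only reduce. It establishes binding, and we do not prove dynamical stability.

## V. Conclusions

At weak coupling, the critical velocity of a large symmetric ferron lies between 34% and 36.4% of the pair-breaking velocity $\Delta_0/k_F$, in both 2D and 3D. It does not follow the growth laws $\delta N$ or $\sqrt{\delta N}$, and it is set by evaporation of the stored spin. The effective mass of a large ferron exceeds $\delta N$ by a factor of order $\varepsilon_F/\Delta_0$, owing to grazing Andreev states on the wall.

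## Appendix A: Grand potential of a trajectory

Let $a(z)$ be the inverse transmission amplitude of $H$. Its modulus is that of the determinant of $H-z$ relative to the uniform state. Put $\rho=\sqrt{1+\omega^2}$ and
$$C=\int(|f|^2-1)\,ds,\qquad G=\int\big[|f'|^2+(|f|^2-1)^2\big]ds .$$
After the coupling constant is eliminated by the bulk gap equation, a directed trajectory at $\mu=0$ has energy $e/2$, where [13]
$$e=\frac1\pi\int_{-\infty}^\infty W(\omega)\,d\omega,\qquad W=\frac C{2\rho}-\ln|a(i\omega)|.\tag{A1}$$

As $\mu$ moves through the gap, the occupation changes only at the levels. The grand potential of the trajectory is therefore
$$\phi(\mu)=\frac e2-A\mu-\frac12\sum_n\big(|E_n-\mu|-|E_n|\big),$$
with a constant $A$. Reversing the trajectory turns $H$ into $-\tau_zH\tau_z$, and so turns $\phi(\mu)$ into $\phi(-\mu)$. The constant cancels in the sum:
$$\phi(\mu)+\phi(-\mu)=e-\sum_n(|\mu|-|E_n|)_+ .$$
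For symmetric $f$, trajectories related by rotation about the axis have the same spectrum. Such a family and its reverse have the same distribution of $\mu$, namely that of $h+u\sin\vartheta\cos\alpha$. Summing over families gives Eq. (2).

We now use two standard facts about $H$ for smooth $f$ that tends rapidly to limits of unit modulus [15]. First, the levels are simple and finite in number, and with $\kappa_n=\sqrt{1-E_n^2}$,
$$\ln|a(i\omega)|=-\sum_n\operatorname{artanh}\frac{\kappa_n}\rho+\frac1\pi\int_0^\infty\frac{\rho\,\lambda(k)}{\rho^2+k^2}\,dk.\tag{A2}$$
Here $\lambda=-\frac12\ln(T_+T_-)\ge0$, and $T_\pm$ are the transmission probabilities at energies $\pm\sqrt{1+k^2}$. Second, at large $\rho$,
$$\ln|a|=\frac{C}{2\rho}-\frac{G}{8\rho^3}+\dots$$
Comparing the two expressions gives
$$C=-2\sum_n\kappa_n+\frac2\pi\int_0^\infty\lambda\,dk,\qquad G=\frac83\sum_n\kappa_n^3+\frac8\pi\int_0^\infty k^2\lambda\,dk .$$
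Hence
$$W=\sum_n\Big(\operatorname{artanh}\frac{\kappa_n}\rho-\frac{\kappa_n}\rho\Big)+\frac1\pi\int_0^\infty\frac{k^2\lambda\,dk}{\rho(\rho^2+k^2)}.\tag{A3}$$

To integrate over $\omega$ we use
$$\int_{-\infty}^\infty\frac{d\omega}{\rho(\rho^2+k^2)}=\frac{2\operatorname{arsinh}k}{k\sqrt{1+k^2}}.$$
For a level with $\kappa=\sin\beta$, this formula at $k=i\kappa$ shows that its contribution to $e$ has $\beta$-derivative $(2/\pi)\beta\sin\beta$. The contribution is thus $(2/\pi)(\sin\beta-\beta\cos\beta)=g(\cos\beta)$. We obtain the representation known from the Gross–Neveu model [9,10],
$$e=\sum_ng(|E_n|)+\frac2{\pi^2}\int_0^\infty\lambda(k)\,\frac{k\operatorname{arsinh}k}{\sqrt{1+k^2}}\,dk ,\tag{A4}$$
which implies Eq. (10).

The power series of $\operatorname{artanh}x-x$ begins with $x^3/3$ and has positive coefficients. Equation (A3) therefore also gives
$$0\le W\le\frac{3G}8\Big(\operatorname{artanh}\frac1\rho-\frac1\rho\Big),\qquad e\le\frac{3G}{4\pi}.\tag{A5}$$

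## Appendix B: Limit of large radius

Let $f=F(r-R)$ and $|h|+u<1$. Fix $c\in(0,1)$ and take $b=R\sqrt{1-c^2}$. As $R\to\infty$, the trajectory sees two kinks $F(\pm cs)$ a distance $2Rc$ apart.

For $z$ outside the continuous spectrum, the decaying component of a solution is exponentially suppressed between the kinks. Hence $a(z)$ converges locally uniformly to the product of the two kink amplitudes. It follows that $W$ becomes additive. By Hurwitz's theorem, the levels converge to those of the two kinks.

These limits can be integrated. On each half of the trajectory, $|r-R|$ is at least $c/2$ times the distance to the crossing. Thus $G\le{\rm const}/c$, uniformly in $R$. By Eq. (A5) the same bound holds for $e$. It also holds for the number of levels with $|E_n|\le E<1$, which is at most $e/g(E)$.

The weight of crossings is $n_0S\,p(c)\,dc$, and $p(c)/c$ is integrable. Trajectories with $b>R$ contribute only $O(R^{d-3/2})=o(S)$. Dominated convergence gives Eq. (6), with $\nu(E)$ finite, and
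$$\sigma=n_0\int_0^1dc\,p(c)\Big[e(c)-\sum_n\Psi(|E_n(c)|)\Big].\tag{B1}$$
Here $e(c)$ and $E_n(c)$ refer to one kink, and $\Psi$ is averaged over all directions. For a flat wall parallel to the flow in 3D, Eq. (B1) holds directly with $\sin\vartheta=\sqrt{1-c^2}$.

## Appendix C: Density of Andreev levels on a wall

In the coordinate normal to the wall, $H=-ic\,\tau_z\partial_x+F\tau_x$. We set $E_j=1$ when the $j$th positive level is absent.

Take the interval of length $L$ on which $|F|\le h/2$. Spinors built from its first $j$ Dirichlet sine modes form a space of dimension $2j$, on which
$$\|H\psi\|\le(j\pi c/L+h/2)\,\|\psi\|.$$
The spectrum in the gap consists of one zero mode and symmetric pairs. The min–max principle for $H^2$ therefore gives $E_j(c)\le3h/4$ for all $c\le c_j=Lh/4\pi j$.

Choose $j$ with $E_j(1)>h$. Then $E_j$ passes through every sufficiently small energy window around $h$ as $c$ runs from $c_j$ to 1. By the Hellmann–Feynman theorem,
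$$|c\,dE_j/dc|=|E_j-\langle F\tau_x\rangle|\le B,\qquad B=1+\max|F|.$$
Crossing a window of width $\delta$ thus takes an interval of at least $\delta/B$ in $\ln c$.

Since $p\,dc\ge(d-1)c^2\,d\ln c$, Eq. (6) gives $\nu'\ge2(d-1)c_j^2/B$ near $h$. Inserting this in Eq. (5) proves Eq. (7).

## Appendix D: Comparison of cost and gain

The function $\langle(|h+u\cos\alpha|-E)_+\rangle_\alpha$ is convex in $(h,u)$ and even in each variable. The region $|h|\le2/\pi$, $|h|+|u|\le1$ is a hexagon, and it contains $(h,u\sin\vartheta)$ whenever it contains $(h,u)$. It therefore suffices to prove Eq. (11) with $\sin\vartheta=1$ at the vertices $(0,1)$ and $(2/\pi,1-2/\pi)$. At the first vertex it is an identity.

At the second we use the single-crossing method of Karlin and Novikoff [16]. Put $\alpha=2\chi$ and $t=\cos\chi$, with $\chi$ uniform on $[0,\pi/2]$. Then $g(E)=\langle(t-E)_+\rangle$, while
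$$\mu(t)=h+u\cos2\chi=1-2u(1-t^2)$$
is positive and increasing in $t$. Both $\mu$ and $t$ have mean $2/\pi$. Their difference
$$\mu-t=(1-t)\,[1-2u(1+t)]$$
changes sign once in $(0,1)$, from positive to negative, at $t_0=1/(2u)-1$.

Let $\Theta(t)=\theta(\mu(t)-E)$, which is nondecreasing. Then
$$(\mu-E)_+-(t-E)_+\le\Theta(t)\,(\mu-t)\le\Theta(t_0)\,(\mu-t).$$
The first step is convexity, and the second follows from the sign pattern. The right side has zero mean, which proves Eq. (11).

For Eq. (15), note that $\langle|h+u\cos\alpha|\rangle$ is convex and at most $2/\pi$ on the hexagon. It equals $1/2$ at $(1/2,1/2)$. A nonconstant convex function cannot attain its maximum at an interior point. The value $2/\pi$ is thus attained neither inside the hexagon nor inside its slanted edges.

## Appendix E: Tension of a tanh wall

A trajectory sees $f=\tanh(s/\eta)$ with $\eta=\ell/c$. The components of $H^2$ are Pöschl–Teller operators [17]. Besides the zero mode there are pairs of levels with $\kappa_n=1-n/\eta$ for $1\le n<\eta$, and
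$$\lambda=\ln\Big[1+\frac{\sin^2\pi\eta}{\sinh^2\pi\eta k}\Big]=2\sum_{m\ge1}\frac{1-\cos2\pi m\eta}{m}\,e^{-2\pi m\eta k}.$$
In Eq. (A4) we use $\operatorname{arsinh}k\le k\sqrt{1+k^2}$ and integrate term by term. With $\{\eta\}$ the fractional part of $\eta$,
$$\sum_{m\ge1}\frac{1-\cos2\pi m\eta}{m^4}=\frac{\pi^4}{3}\{\eta\}^2(1-\{\eta\})^2.$$
The result is
$$e\le\frac2\pi+2\sum_{1\le n<\eta}g(E_n)+\frac{\{\eta\}^2(1-\{\eta\})^2}{3\pi\eta^3}.\tag{E1}$$

We insert this in Eq. (B1), with $\ell<1$ and $h\ge u$, so that $\Psi(0)=h$. For $c\le\ell$,
$$(d-1)c\le p(c)\le(d-1)\gamma c,$$
where $\gamma=1$ in 3D and $\gamma=(1-\ell^2)^{-1/2}$ in 2D.

*Levels.* For the $n$th pair, $c=\ell(1-\kappa)/n$, so $|c\,dc|=\ell^2(1-\kappa)\,d\kappa/n^2$. The sum over $n$ gives $\pi^2/6$. The remaining integrals reduce to
$$Y(\mu)=\int_0^1(1-\kappa)\big(\mu-\sqrt{1-\kappa^2}\big)_+d\kappa=\mu-\frac{\mu^3}6-\frac{\mu\sqrt{1-\mu^2}+\arcsin\mu}2 .$$
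Its series $\mu^5/40+\mu^7/112+5\mu^9/1152+\dots$ has positive coefficients. The gain $\Psi$ contributes $\langle Y(\mu)\rangle$, and the cost $g$ contributes
$$I=\langle Y(\cos\chi)\rangle=\frac{23}{18\pi}-\frac\pi8=0.014030\ldots$$

*Continuum.* For $c<\ell$, the last term of Eq. (E1) is at most $c^3/48\pi\ell^3$. It contributes at most $(d-1)\gamma\ell^2/240\pi$. For $c>\ell$ it equals $(c-\ell)^2/3\pi\ell c$, and its integral against $p$ is
$$Z_3=\frac{2(1-\ell)^3}{9\pi\ell},\qquad Z_2=\frac{(\ell^2+\frac12)\arccos\ell-\frac32\ell\sqrt{1-\ell^2}}{3\pi\ell}.$$

Altogether, $\sigma/n_0\le X-(h-2/\pi)$, with
$$X=(d-1)\ell^2\Big[\frac{\pi^2}3\big(\gamma I-\langle Y\rangle\big)+\frac\gamma{240\pi}\Big]+Z_d .\tag{E2}$$

At rest, the first three terms of the series give $Y(0.67)>0.0040$. At $(h,u)=(0.66,0.34)$ in 3D, $\mu$ is uniform on $[0.32,1]$. Since $\int_0^1Y\,d\mu=19/24-\pi/4$ and $\int_0^{0.32}Y\,d\mu<10^{-5}$, we have $\langle Y\rangle>0.0092$. The 2D average is at least as large, because $Y$ is convex and the 3D distribution is a mixture of 2D ones with amplitudes $u\sin\vartheta\le u$.

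Substituting in Eq. (E2) gives:

| $d$ | $(h,u)$ | $\ell$ | $X$ is below | $h-2/\pi$ is above |
|---|---|---|---|---|
| 2 | $(0.66,\,0.34)$ | $2/3$ | 0.0227 | 0.0233 |
| 3 | $(0.66,\,0.34)$ | $2/3$ | 0.0193 | 0.0233 |
| 2 | $(0.67,\,0)$ | $3/5$ | 0.0304 | 0.0333 |
| 3 | $(0.67,\,0)$ | $3/5$ | 0.0323 | 0.0333 |

The tension is negative in every row, which proves Eq. (13). The first two rows lie on the edge $h+u=1$. By monotone convergence in Eq. (B1), the tension stays negative for slightly smaller $h$.
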